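\documentclass[10pt]{article}
\usepackage{amsmath,amsthm,amsfonts,amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{problem}[theorem]{Problem}

\def\MZ{{\mathbb{Z}}}

\title{Vertex Covers and Geodesics in Free Metabelian Groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Myasnikov, Roman'kov, Ushakov and
Vershik that the Bounded Geodesic Length Problem is NP-complete in the free
metabelian group $M_r$ of every finite rank $r \geq 2$. The known proof
combines a description of all geodesics in $M_r$, Hanan's theorem, and the
NP-completeness of the Rectilinear Steiner Tree Problem, which rests in turn
on a chain of reductions between problems on planar graphs. We assume none of
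these results and start from the Vertex Cover Problem for arbitrary graphs.
A graph is encoded by deleting points from one periodic pattern in $\MZ^2$,
and the reduction is verified by two counting arguments.
\end{abstract}

\tableofcontents

\section{Introduction}
\label{se:intro}

In this paper we give an elementary proof that it is hard to compute the word
length in a free metabelian group. Let $F$ be the free group on
$X = \{x_1,\ldots,x_r\}$, $r \geq 2$, and let $M_r = F/F''$. If $w$ is a word
over $X^{\pm 1}$, then $|w|$ stands for the number of its letters, and
$l_X(w)$ for the least number of letters in a word equal to $w$ in $M_r$. We
are concerned with the following decision problem.

\medskip\noindent
{\bf The Bounded Geodesic Length Problem (BGLP):} \ The input is a word $w$
and an integer $L \geq 0$. Is $l_X(w) \leq L$?

\medskip
Computation in $M_r$ goes back to the matrix embedding of Magnus \cite{Magnus}
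and the differential calculus of Fox \cite{Fox}. Droms, Lewin and Servatius
\cite{DLS}, and later Vershik and Dobrynin \cite{VD}, put these tools in
geometric form: an element of $M_r$ is determined by the flow which a word
representing it induces on the grid $\MZ^r$. This makes the Word Problem easy.
Nevertheless, Myasnikov, Roman'kov, Ushakov and Vershik \cite{MRUV} proved that
BGLP in $M_r$ is NP-complete. Afterwards Elder and Rechnitzer \cite{ER}
compared BGLP with other problems on geodesics, and Kharlampovich and Mohajeri
Moghaddam \cite{KM} studied approximation algorithms.

The only proof of this theorem known to us is the original one. It reduces
the rank to two, describes the geodesics by Euler tours and minimal forests,
and uses a theorem of Hanan \cite{Hanan} to rescale Steiner trees. The hardness
itself is imported from the theorem of Garey and Johnson \cite{GJ} on the
Rectilinear Steiner Tree Problem (RSTP). That theorem is reached from the
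Vertex Cover Problem in several stages. One makes the graph planar by a
crossover gadget \cite{GJS}, lowers the degrees to three, passes to connected
vertex covers in planar graphs of degree at most four, and finally draws the
graph in the grid and analyzes the optimal trees.

Our proof replaces all of this by two propositions. In Section
\ref{subsec:RSTP} we turn an arbitrary graph into a subset of $\MZ^2$, with a
column for each vertex and horizontal cuts for each edge. The subset is written
down directly from the list of edges, and no drawing of the graph is needed. In
particular, we obtain a one-step proof that RSTP is NP-hard with coordinates
given in unary. In Section \ref{subsec:MT} we turn the subset into a word, and
bound its geodesic length by sorting the edges of a path according to their
position modulo $N$. This works in all ranks at once and requires no knowledge
of the shape of geodesics or of optimal trees. We take for granted only Karp's
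theorem on vertex covers and the usual free basis of the fundamental group of
a graph.

Several ideas come from earlier work. Lemma \ref{le:flows} is the known flow
criterion of \cite{DLS,VD}, which we prove for completeness. The passage through
Steiner trees, with one commutator placed at each point of a dilated set, is due
to \cite{MRUV}; Demaine and Rudoy \cite{DR} use a similar construction for
sliding puzzles. Our count modulo $N$ is a form of the shifting technique of
Hochbaum and Maass \cite{HM}. Forcing a vertex cover by terminals which lie
between two possible junctions is an idea of \cite{GJ}. The closest relative of
our pattern is the layout used by Garey, Graham and Johnson \cite{GGJ76,GGJ77}
in reductions from Exact Cover (see \cite{Bartlmae} for a recent version).
There, too, a row is interrupted by a column and is rejoined in either state of
the column. In that layout one has to prove that a short tree behaves properly
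at every crossing. We avoid such an analysis: a double count bounds the total
number of irregularities, and we repeat each edge of the graph more times than
that.

\section{Preliminaries}
\label{se:preliminary}

\subsection{Flows on $\MZ^r$}
\label{subsec:flows}

Let $\Gamma$ be the Cayley graph of $F/F' = \MZ^r$ relative to $X$, so that an
edge labeled $x_i$ increases the $i$th coordinate by one. A word $w$, reduced or
not, labels a path $\gamma_w$ starting at the origin. For an edge $e$ let
$\pi_w(e)$ be the number of forward passages of $\gamma_w$ along $e$ minus the
number of backward ones. The function $\pi_w$ is the {\em flow} of $w$. Free
reduction does not change it.

\begin{lemma}
\label{le:flows}
Words $u$ and $w$ are equal in $M_r$ if and only if $\pi_u = \pi_w$.
\end{lemma}

\begin{proof}
The $i$th coordinate of the end of $\gamma_u$ is the sum of $\pi_u$ over the
edges labeled $x_i$. So under either condition $\gamma_u$ and $\gamma_w$ have
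the same end, whence $z = uw^{-1} \in F'$ and $\pi_z = \pi_u - \pi_w$. We must
show that $z \in F''$ if and only if $\pi_z = 0$.

On $F'$ the map $z \mapsto \pi_z$ is a homomorphism to an abelian group, so it
vanishes on $F''$. Conversely, reading labels identifies the fundamental group
of $\Gamma$ with $F'$. This group has a free basis indexed by the edges outside
a spanning tree \cite[Proposition 1A.2]{Hatcher}, and the exponent sum in $z$
of the basis element indexed by $e$ is $\pi_z(e)$. If all these sums vanish,
then $z \in [F',F'] = F''$.
\end{proof}

\begin{corollary}
\label{co:NP}
BGLP in $M_r$ belongs to NP.
\end{corollary}

\begin{proof}
A certificate is a word $u$ with $|u| \leq \min\{L,|w|\}$ and $\pi_u = \pi_w$.
The flows are compared in polynomial time by tracing the two paths.
\end{proof}

\subsection{The Vertex Cover Problem}
\label{subsec:VC}

A {\em vertex cover} of a graph is a set of vertices which contains an end of
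every edge.

\medskip\noindent
{\bf Theorem} [Karp \cite{Karp}] {\it It is NP-complete to decide, for a finite
simple graph $G$ and an integer $k \geq 0$, whether $G$ has a vertex cover of
size at most $k$.}

\medskip
Discarding trivial instances, we assume that $G$ has vertices $1,\ldots,n$ and
at least one edge, and that $k \leq n$.

\section{Geodesics in free metabelian groups}
\label{se:geodesics}

\subsection{The main theorem}

\begin{theorem}
\label{th:main} {\bf (Main Theorem, \cite{MRUV})}
For every $r \geq 2$, BGLP in $M_r$ relative to the basis $X$ is NP-complete.
\end{theorem}

\begin{proof}
The problem is in NP by Corollary \ref{co:NP}. In Sections \ref{subsec:RSTP}
and \ref{subsec:MT} we construct a polynomial time many-one reduction of the
Vertex Cover Problem to it (Corollary \ref{co:reduction}).
\end{proof}

\begin{corollary}
For $r \geq 2$ it is NP-hard to compute $l_X(w)$, and it is NP-hard to find a
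shortest word equal to $w$ in $M_r$.
\end{corollary}

\subsection{From vertex covers to rectilinear Steiner trees}
\label{subsec:RSTP}

Two points of the grid $\MZ^2$ are {\em adjacent} if they are at distance one,
and a set of points is {\em connected} if it induces a connected subgraph. For
a finite non-empty $A \subset \MZ^2$ let $s(A)$ be the least number of edges in
a connected subgraph of the grid containing $A$. Such a least subgraph is a
tree, so
\begin{equation}
\label{eq:steiner}
s(A) = |A| - 1 + \min\{\, |W| : W \subset \MZ^2 \setminus A,\
A \cup W \mbox{ is connected} \,\}.
\end{equation}

Given $(G,k)$, write a list $e_1,\ldots,e_m$ in which every edge of $G$ occurs
exactly $2k+1$ times. We call the second coordinate $b$ of a point its
{\em height}, and consider the following pattern in the range
$0 \leq b \leq 8m$.
\begin{itemize}
\item For $1 \leq j \leq n$, {\em column} $j$ consists of the points $(4j,b)$.
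Such a point is a {\em dot} if $b$ is odd, and a {\em gap} if $b$ is even.
\item For $0 \leq j \leq n$, {\em tower} $j$ consists of a {\em bar}
$\{4j+1,4j+2,4j+3\} \times \{b\}$ for each even $b$, and a {\em joint}
$(4j+2,b)$ for each odd $b$.
\end{itemize}
Thus column $j$ stands between towers $j-1$ and $j$. Now we make one cut for
each $e_i = \{p,q\}$, $p<q$. Put $h_i = 8i-4$, and delete from tower $j$
\[
\mbox{the joint of height }
\begin{cases}
h_i+1 & \mbox{if } p \leq j < q,\\
h_i-1 & \mbox{otherwise.}
\end{cases}
\]
Let $A$ consist of the dots, the points of the bars, and the remaining joints
(Figure \ref{fi:pattern}). The gaps are not in $A$.

\begin{figure}[htbp]
\centering
\begin{minipage}{0.72\textwidth}
\begin{verbatim}
h+4   # # # . # # # . # # # . # # # . # # #
        #   o   #   o   #   o   #   o   #
h+2   # # # . # # # . # # # . # # # . # # #
        #   o       o       o   #   o   #
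h     # # # * # # # . # # # * # # # . # # #
            o   #   o   #   o       o
h-2   # # # . # # # . # # # . # # # . # # #
        #   o   #   o   #   o   #   o   #
h-4   # # # . # # # . # # # . # # # . # # #

column      1       2       3       4
\end{verbatim}
\end{minipage}
\caption{\label{fi:pattern} The set $A$ near the height $h = h_i$, for $n=4$
and $e_i = \{1,3\}$. Towers are drawn with {\tt \#} and dots with {\tt o}. The
remaining marks are gaps, and the two gaps marked {\tt *} bridge the cut.}
\end{figure}

\begin{proposition}
\label{pr:cover}
$G$ has a vertex cover of size at most $k$ if and only if there is a set
$W \subset \MZ^2 \setminus A$ such that $|W| \leq 2mn+k$ and $A \cup W$ is
connected.
\end{proposition}

\begin{proof}
Let $J$ be a vertex cover with $|J| \leq k$. Form $W$ by taking from column $j$
the $2m+1$ gaps of heights $0,4,\ldots,8m$ if $j \in J$, and the $2m$ gaps of
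heights $2,6,\ldots,8m-2$ if $j \notin J$. Then $|W| \leq 2mn+k$. Each dot is
adjacent to a point of $W$, and each point of $W$ is adjacent to the bars on
both sides of it, so it remains to connect the pieces of the towers.

The cuts divide each tower into $m+1$ connected pieces, numbered $0,\ldots,m$
from below, and piece $i$ contains the bars with $|b-8i| \leq 2$. In every
column $W$ has a gap of such a height. Hence the pieces numbered $i$ are all
connected to one another. Next, let $j \in J$ be an end of $e_i$. Then
$(4j,h_i) \in W$. One of the two neighboring towers is cut just above this
point and the other just below it, so it joins a piece numbered $i-1$ to a piece
numbered $i$. Thus $A \cup W$ is connected.

Conversely, let $W$ be as in the statement. A dot has no neighbors in $A$, so
it has one in $W$. A gap is adjacent to at most two dots, which are consecutive
in its column, and any other point of $\MZ^2$ is adjacent to at most one dot.

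Let $W_j$ be the set of points of $W$ adjacent to a dot of column $j$. These
sets are disjoint, and $|W_j| \geq 2m$ because a column has $4m$ dots.
Therefore the set
\[
J = \{\, j : |W_j| > 2m \,\}
\]
has at most $k$ elements. If $j \notin J$, then the points of $W_j$ divide the
dots of column $j$ into consecutive pairs, so they are the gaps of heights
$2,6,\ldots,8m-2$. As $h_i$ is divisible by $4$, it follows that
\begin{equation}
\label{eq:phase}
(4j,h_i) \in W \ \Longrightarrow\ j \in J .
\end{equation}

We show that $J$ is a vertex cover. By a {\em defect} we mean either a dot with
more than one neighbor in $W$, or a point of $W$ which is not a gap. Let $d_1$
and $d_2$ be the numbers of defects of the two kinds. Counting in two ways the
adjacent pairs formed by a dot and a point of $W$, we get
\[
4mn + d_1 \ \leq\ 2|W| - d_2 \ \leq\ 4mn + 2k - d_2 .
\]
So there are at most $2k$ defects. Let $\{p,q\}$, $p<q$, be an edge of $G$.
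Since it is listed $2k+1$ times, there is an $i$ with $e_i = \{p,q\}$ such that
the strip $|b-h_i| \leq 1$ contains no defect.

Take a shortest path in $A \cup W$ from height $h_i-2$ to height $h_i+2$. Its
inner vertices lie in the strip. None of them is a dot, for such a dot would
have two neighbors in $W$. Also, $W$ has no points at the odd heights
$h_i \pm 1$, for they would not be gaps. Hence the path meets these two heights
only in joints, and some part of it leads from a joint of height $h_i-1$, along
the row of height $h_i$, to a joint of height $h_i+1$. By construction the
first joint lies between columns $p$ and $q$, and the second does not. So the
path contains the gap $(4p,h_i)$ or the gap $(4q,h_i)$. This gap belongs to
$W$, and (\ref{eq:phase}) gives $p \in J$ or $q \in J$.
\end{proof}

\subsection{NP-completeness of BGLP in $M_r$}
\label{subsec:MT}

We identify $\MZ^2$ with the plane of the first two coordinates in $\Gamma$.
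Let $c = x_1x_2x_1^{-1}x_2^{-1}$. Following \cite{MRUV}, for a finite set
$A \subset \MZ^2$ and an integer $N \geq 2$ we form the word
\[
w_{A,N} = \prod_{(a,b) \in A} x_1^{Na}x_2^{Nb}\, c\, x_2^{-Nb}x_1^{-Na},
\]
with the factors in any order. Its flow is $\pm 1$ on the sides of the $|A|$
disjoint unit squares with lower left corners $(Na,Nb)$, and is zero on all
other edges.

\begin{proposition}
\label{pr:length}
If $A$ contains the origin, then
\[
4|A| + 2(N-1)s(A) \ \leq\ l_X(w_{A,N}) \ \leq\ 4|A| + 2Ns(A).
\]
\end{proposition}

\begin{proof}
Take a tree with $s(A)$ edges containing $A$, and dilate it by the factor $N$.
Walk around the dilated tree from the origin, passing each edge once in each
direction, and insert the loop $c$ at the first visit to each point $(Na,Nb)$
with $(a,b) \in A$. The label of this walk has $4|A|+2Ns(A)$ letters and the
same flow as $w_{A,N}$. Lemma \ref{le:flows} gives the upper bound.

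Now let $u$ be any word equal to $w_{A,N}$ in $M_r$. By Lemma \ref{le:flows}
it has the same flow, so $\gamma_u$ passes along all $4|A|$ sides of the squares.
For $i = 1,2$ give the edge of $\Gamma$ with label $x_i$ and initial vertex
$v = (v_1,\ldots,v_r)$ the {\em color} $v_i \bmod N$. The sides of the squares
have color $0$. For $1 \leq t \leq N-1$ the map
\[
\phi_t(v) = \left( \left\lceil \frac{v_1-t}{N} \right\rceil,
\left\lceil \frac{v_2-t}{N} \right\rceil \right)
\]
sends each edge of color $t$ to an edge of $\MZ^2$, collapses every other edge
of $\Gamma$ to a point, and sends $(Na,Nb)$ to $(a,b)$. Thus $\phi_t(\gamma_u)$
is a connected subgraph containing $A$, and so $\gamma_u$ uses at least $s(A)$
distinct edges of color $t$. It passes each of them at least twice, since the
flow on them is zero. Adding up over all colors, we obtain
$|u| \geq 4|A| + 2(N-1)s(A)$.
\end{proof}

\begin{corollary}
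\label{co:reduction}
Let $A$ be the set built from $(G,k)$ in Section \ref{subsec:RSTP}, translated
so as to contain the origin. Put $K = |A|-1+2mn+k$ and $N = K+2$. Then $G$ has
a vertex cover of size at most $k$ if and only if
\[
l_X(w_{A,N}) \leq 4|A| + 2NK.
\]
The word and the bound are computable from $(G,k)$ in polynomial time.
\end{corollary}

\begin{proof}
By (\ref{eq:steiner}) and Proposition \ref{pr:cover}, such a cover exists if
and only if $s(A) \leq K$. If $s(A) \leq K$, the inequality follows from the
upper bound of Proposition \ref{pr:length}. If $s(A) \geq K+1$, it fails by the
lower bound, because
\[
(N-1)s(A) \geq (K+1)^2 > (K+2)K = NK.
\]
Finally, $m \leq (2n+1)n^2$, and $|A|$, $N$ and the coordinates of the points
of $A$ are all $O(mn)$. So $w_{A,N}$ can be written out letter by letter, and
freely reduced, in polynomial time.
\end{proof}

\section{Open Problems}
\label{se:open-problems}

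The maps $\phi_t$ use the fact that $\Gamma$ is the standard grid. For this
reason our argument does not answer the following questions.

\begin{problem}
Is BGLP in $M_r$, $r \geq 2$, NP-complete relative to every finite generating
set?
\end{problem}

\begin{problem}
Is there an equally direct reduction of the Vertex Cover Problem to BGLP in
the free solvable groups $F/F^{(d)}$ with $d \geq 3$?
\end{problem}

\end{document}
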